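\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{Schoenberg matrices on separated sets: the sharp threshold for invertibility, and Riesz sequences of translates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f$ be a radial positive definite function on $\R^n$, $n\ge3$, and let $X\subset\R^n$ have separation $d_*>0$. Suppose that the spectral density of $f$ degenerates on at most $DR^2$ spheres of radius $\le R$, for arbitrarily large $R$. We prove that the Schoenberg matrix $\|f(|x-x'|)\|_{x,x'\in X}$ is bounded below if $d_*^2>CnD$, with an absolute constant $C$. Up to the value of $C$ this is optimal in every dimension. Consequently, every nonzero $f$ decaying faster than all Gaussians is strongly $X$-positive definite for every separated $X$, while Gaussian decay is not enough. The same holds for the Riesz sequence property of translates of a radial function. In the plane we obtain these conclusions with a logarithmic loss. We also give a boundedness test which needs no monotone majorant and applies to matrices with non-summable rows.
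\end{abstract}

\textbf{Key words}. Schoenberg matrices, radial positive definite functions, Ingham's inequality, theta functions, Riesz sequences

\tableofcontents

\section{Introduction}

Radial positive definite functions serve as covariances of isotropic random fields and as kernels for scattered data interpolation. In both roles one needs to know when the matrices they generate are stably invertible. Golinskii, Malamud and Oridoroga \cite{GMO} studied this question for infinite sets of nodes, and we adopt their terminology.

Throughout, $n\ge2$. A continuous function $f:\R_+\to\R$ belongs to $\Phi_n$ if $f(|\cdot|)$ is positive definite on $\R^n$. By Schoenberg's theorem \cite{Sch}, this means that
\begin{equation}\label{sch}
f(|x|)=\int_0^\infty\int_{S^{n-1}}e^{it(\theta,x)}\,\sigma_n(d\theta)\,\nu(dt)
\end{equation}
for a finite positive measure $\nu$ on $\R_+$, where $\sigma_n$ is the normalized surface measure. The \emph{Schoenberg matrix} of a function $f$ and a countable set $X\subset\R^n$ is
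$$S_X(f)=\|f(|x-x'|)\|_{x,x'\in X}.$$
The set $X$ is \emph{separated} if $d_*=d_*(X):=\inf_{x\ne x'}|x-x'|>0$. To treat all dimensions together, put
$$\ell(t):=1\quad(n\ge3),\qquad \ell(t):=\log(e+t)\quad(n=2).$$

We begin with boundedness. By \cite[Theorem 1.4]{GMO}, $S_X(f)$ is bounded on $\ell^2(X)$ for separated $X$ if $f\ge0$ is decreasing and $t^{n-1}f\in L^1(\R_+)$. Monotonicity can be dropped as follows.

\begin{theorem}\label{A}
Let $f:\R_+\to\R$ be any function, let $X\subset\R^n$ be separated, and put $f_k:=\sup\{|f(r)|:\ k\le(r/d_*)^2<k+1\}$. Then
\begin{equation}\label{bound}
\|S_X(f)-f(0)\Id\|\le C_n\sum_{j\ge0}2^{(n-1)j}\Bigl(\ell(2^j)\sum_{4^j\le k<4^{j+1}}f_k^2\Bigr)^{1/2}.
\end{equation}
\end{theorem}

For $n\ge3$ this contains, up to the constant, the norm bound of \cite{GMO}. It also covers matrices to which the Schur test with row sums does not apply (Example \ref{rows}).

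Our main concern is the lower bound. A function $f\in\Phi_n$ is \emph{strongly $X$-positive definite} if, for some $c>0$ and all finitely supported $\xi$,
\begin{equation}\label{strong}
\sum_{x,x'\in X}f(|x-x'|)\,\xi_x\overline{\xi_{x'}}\ge c\sum_{x\in X}|\xi_x|^2 .
\end{equation}
Problem I of \cite{GMO} asks for which $X$ this holds. By \cite[Theorem 1.7]{GMO}, every separated $X$ will do if $f$ is a nonconstant element of $\Phi_\infty=\bigcap_n\Phi_n$. Theorem 1.6 there asserts the same whenever $\nu$ is equivalent to the Lebesgue measure. The latter assertion is false: the function
\begin{equation}\label{f0}
f^\circ(r)=e^{-\pi r^2/2}-2^{-n/4}e^{-\pi r^2/4}\cos\Bigl(\frac{\pi r^2}4-\frac{\pi n}8\Bigr)
\end{equation}
satisfies its hypothesis and is not strongly $\Z^n$-positive definite (Section \ref{sharp}). Thus even isolated zeros of the density of $\nu$ matter, and we determine how many of them can be allowed.

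\begin{definition}
Call $t>0$ \emph{regular} for $f\in\Phi_n$ if $\nu$ dominates a positive multiple of the Lebesgue measure on some neighborhood of $t$. Let $Z(f)$ be the set of all other $t\ge0$, and put
$$N_f(R):=\#\bigl(Z(f)\cap[0,R]\bigr),\qquad D(f):=\liminf_{R\to\infty}\frac{N_f(R)\,\ell(R)}{R^2}\in[0,\infty].$$
\end{definition}

If $\nu$ has a continuous density, then $Z(f)$ consists of $0$ and the zeros of that density. The following is the main result of the paper.

\begin{theorem}\label{B}
There are absolute constants $C_*,c_*>0$ with the following properties.
\begin{itemize}
\item[(i)] Every $f\in\Phi_n$ is strongly $X$-positive definite whenever
$$d_*(X)^2>C_*\,n\,D(f).$$
\item[(ii)] If $D(f)=0$, then $f$ is strongly $X$-positive definite if and only if $X$ is separated.
\item[(iii)] Let $n\ge3$ and $0<D<\infty$. There are $f\in\Phi_n$ with $D(f)=D$ and a lattice $X$ with $d_*(X)^2\ge c_*nD$ such that $f$ is not strongly $X$-positive definite. For $n=2$ there is $f\in\Phi_2$ with $N_f(R)=O(R^2/\sqrt{\log R})$ which is not strongly $\Z^2$-positive definite.
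\end{itemize}
\end{theorem}

A nonconstant $f\in\Phi_\infty$ has $Z(f)=\{0\}$. For $n\ge3$, part (ii) allows $o(R^2)$ degenerate spheres, and by (iii) this cannot be relaxed to $\eps R^2$ for any $\eps>0$. Theorem \ref{gaps} below is more general and allows $Z(f)$ to contain intervals.

When $f$ decays quickly, no assumption on $\nu$ is needed.

\begin{theorem}\label{C}
Let $f\in\Phi_n$, $f\not\equiv0$, and $f(r)=O(e^{-ar^2\ell(r)})$ with $a>0$.
\begin{itemize}
\item[(i)] $S_X(f)$ is bounded and invertible whenever $a\,d_*(X)^2>8C_*n$. If the decay assumption holds for all $a$, for instance if $f$ has compact support, this covers every separated $X$.
\item[(ii)] For $n\ge3$ and every $a>0$ there are such an $f$ and a lattice $X$ with $a\,d_*(X)^2\ge c_*n$ for which $S_X(f)$ is not invertible.
\end{itemize}
\end{theorem}

The condition in (i) does not involve the constant hidden in the $O$-term. For translates we obtain the following.

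\begin{theorem}\label{D}
Let $g\ne0$ be a radial function with $g(x)e^{a|x|^2\ell(|x|)}\in L^2(\R^n)$. Then $\{g(\cdot-x)\}_{x\in X}$ is a Riesz sequence in $L^2(\R^n)$ whenever $a\,d_*(X)^2>8C_*n$. In particular, if the assumption holds for all $a>0$, the translates form a Riesz sequence if and only if $X$ is separated.
\end{theorem}

Theorem \ref{C}(i) has no analogue on the line, as $f(t)=(1-t/2)_+$ and $X=\Z$ show. For $n=2$ our results leave a gap between $R^2/\log R$ and $R^2/\sqrt{\log R}$. We also do not solve Problem I for general $f$ with $D(f)>0$.

Lower bounds of the type \eqref{strong} go back to the inequalities of Ingham \cite{Ing} and Kahane \cite{Kah} for exponentials on intervals and balls. For kernels whose Fourier transform is positive on large balls see \cite{NW} and \cite[Chapter 12]{Wen}. The notion of strong $X$-positive definiteness comes from Malamud and Schm\"udgen \cite{MS}. For $n=1$, Ulanovskii and Zlotnikov \cite{UZ} relate the stability of translates to crystalline measures with spectrum in the zero set of $\widehat g$. Gabet, Ferreira Da Costa and Lee \cite{GFL} treat radial weights of bounded variation in a periodic setting. For an annulus their estimate requires width of order at least $1/d_*$, whereas the annuli available in Theorem \ref{B} may have width $O(1/R)$ at radius $R$.

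Our main tool, Lemma \ref{key}, is a mean square bound for the distribution of distances in a weighted separated set. Such distance energies appear in the work of Guth and Katz \cite{GK}. Guth, Solomon and Wang \cite{GSW} treated well-spaced planar sets, with a loss of $R^\eps$, by induction on scales. We use theta functions instead. For lattices, their mean squares were studied by Marklof \cite{Mar}, and our recursion is in the spirit of the averaging inequalities of Eskin, Margulis and Mozes \cite{EMM}. The minorant in Section \ref{minor} is Selberg's, see \cite{Vaa}. Statement numbers from \cite{GMO} refer to the arXiv version; we have not compared it with the journal version.

\section{Preliminaries}

The letter $C$ denotes absolute constants and $C_n$ constants depending only on $n$. Both may change from line to line. We write $\widehat\omega(u)=\int e^{-2\pi i(x,u)}\,\omega(dx)$.

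\subsection{Theta functions of measures}

Let $\omega$ be a finitely supported complex measure on $\R^n$, and let $\omega^*$ be the measure $\widehat\omega(u)\,du$. For $\mu\in\{\omega,\omega^*\}$ put
$$\Theta_\mu(z):=\int e^{i\pi z|u|^2}\,\mu(du),\qquad z=\tau+iy,\quad y>0.$$
The formula for the Fourier transform of a Gaussian gives
\begin{equation}\label{theta}
\Theta_{\omega^*}(z)=(z/i)^{-n/2}\,\Theta_\omega(-1/z).
\end{equation}
For $T,\eps>0$ define
$$E_\mu(T,\eps):=\int_0^\infty\!\!\int_\R y^{n/2}|\Theta_\mu(z)|^2\exp\Bigl(-\frac{\pi\eps(|z|^2+T^2)}{2Ty}\Bigr)\frac{d\tau\,dy}{y^2}.$$
For $u,u'\in\R^n$ we abbreviate $\rho=|u|^2-|u'|^2$ and $\sigma=|u|^2+|u'|^2$, and set
\begin{align*}
Q_\mu(T,\eps)&:=\iint\Psi\bigl(T^2\rho^2+2\eps T\sigma+\eps^2\bigr)\,\mu(du)\,\overline{\mu(du')},\\
\Psi(q)&:=\int_0^\infty p^{(n-3)/2}e^{-\pi(pq+1/p)/2}\,dp .
\end{align*}
The function $\Psi$ is positive and decreasing. Dropping the term $1/p$, we get
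\begin{equation}\label{psi}
\Psi(q)\le C^nn^{n/2}q^{-(n-1)/2}.
\end{equation}

\begin{lemma}\label{dual}
For $\mu\in\{\omega,\omega^*\}$,
\begin{equation}\label{EQ}
E_\mu(T,\eps)=\sqrt2\,T^{n/2}\eps^{n/2-1}Q_\mu(T,\eps).
\end{equation}
Moreover,
\begin{equation}\label{QQ}
Q_{\omega^*}(T,\eps)=T^{-n}Q_\omega(1/T,\eps),\qquad Q_{\omega}(T,\eps)=T^{-n}Q_{\omega^*}(1/T,\eps).
\end{equation}
\end{lemma}

\begin{proof}
We have $|\Theta_\mu(z)|^2=\iint e^{i\pi\tau\rho-\pi y\sigma}\,\mu(du)\overline{\mu(du')}$. All integrals converge absolutely, because $\Theta_{|\mu|}(iy)=O(1+y^{-n/2})$. The integral in $\tau$ is
$$\int_\R e^{i\pi\tau\rho-\pi\eps\tau^2/(2Ty)}\,d\tau=(2Ty/\eps)^{1/2}e^{-\pi\rho^2Ty/(2\eps)}.$$
The substitution $y=\eps Tp$ then gives \eqref{EQ}.

The map $z\mapsto-1/z$ preserves $d\tau\,dy/y^2$. It turns $(|z|^2+T^2)/(Ty)$ into the same expression with $1/T$ in place of $T$. By \eqref{theta}, it turns $y^{n/2}|\Theta_{\omega^*}|^2$ into $y^{n/2}|\Theta_\omega|^2$. Hence $E_{\omega^*}(T,\eps)=E_\omega(1/T,\eps)$, and both identities \eqref{QQ} follow.
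\end{proof}

\subsection{A band-limited minorant}\label{minor}

Let
$$m(s):=\Bigl(\frac{\sin\pi s}{\pi s}\Bigr)^2\frac1{1-s^2}.$$
Then $|m(s)|\le C/(1+s^4)$, and $m(s)\le0$ for $|s|\ge1$. The function is entire of exponential type $2\pi$, so $\widehat m$ vanishes outside $(-1,1)$. By Poisson summation, $\int m=\sum_{k\in\Z}m(k)=1$.

\section{Schoenberg matrices as operators on $\ell^2$}

\subsection{The basic estimate}

Let $Y\subset\R^n$ be finite with $d_*(Y)\ge\sqrt n$, and let $\sum_{x\in Y}|\xi_x|^2=1$. Put
\begin{equation}\label{eta}
\eta:=\sum_{x,x'\in Y}|\xi_x||\xi_{x'}|\,\delta_{x-x'} .
\end{equation}
Both $\eta$ and $\eta^*=\bigl|\sum_x|\xi_x|e^{-2\pi i(x,u)}\bigr|^2du$ are positive measures.

\begin{lemma}\label{key}
Let $J(\eps):=Q_\eta(\frac12,\eps)+Q_{\eta^*}(\frac12,\eps)$. Then
$$J(\eps)\le C^nn^{n/2}\,\eps^{1-n}\,\ell(1/\eps),\qquad 0<\eps\le1.$$
\end{lemma}

\begin{proof}
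By comparison of volumes, a ball of radius $(k+1)\sqrt n$ contains at most $(2k+3)^n$ points of $Y$. Since $2|\xi_x\xi_{x'}|\le|\xi_x|^2+|\xi_{x'}|^2$, we obtain
$$\Theta_{\eta^*}(i)=\Theta_\eta(i)\le\sum_{k\ge0}(2k+3)^ne^{-\pi nk^2}\le\Bigl(\sum_{k\ge0}(2k+3)e^{-\pi k^2}\Bigr)^n\le4^n.$$
By monotonicity in $y$ and by \eqref{theta},
\begin{equation}\label{growth}
\Theta_\mu(iy)\le4^n\max(1,y^{-n/2}),\qquad\mu\in\{\eta,\eta^*\}.
\end{equation}
Discarding $\rho^2$ in the definition of $Q_\mu(\frac12,1)$, we get
\begin{align*}
J(1)&\le\sum_\mu\int_0^\infty p^{(n-3)/2}e^{-\pi(p+1/p)/2}\,\Theta_\mu(ip/2)^2\,dp\\
&\le C^n\Bigl(\Gamma\bigl(\tfrac{n-1}2\bigr)+\Gamma\bigl(\tfrac{n+1}2\bigr)\Bigr)\le C^nn^{n/2}.
\end{align*}

Define $\eps_0=1$ and $\eps_{j+1}=(\eps_j+\eps_j^2)/4$. Then $\eps_j\le2^{-j}$, so $\prod_j(1+\eps_j)\le e^2$ and
$$4^{-j}\le\eps_j\le8\cdot4^{-j}.$$
By \eqref{QQ},
$$J(\eps_{j+1})=2^n\sum_{\mu}\iint\Psi\bigl(4\rho^2+4\eps_{j+1}\sigma+\eps_{j+1}^2\bigr)\,\mu(du)\,\mu(du').$$
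Where $\sigma\ge1$, the argument of $\Psi$ is at least $\rho^2/4+\eps_j\sigma+\eps_j^2$. As both measures are positive, this region contributes at most $2^nJ(\eps_j)$. The region $\sigma<1$ has $\mu\otimes\mu$-measure at most $e^\pi16^n$ by \eqref{growth}, and the integrand there is at most $\Psi(\eps_{j+1}^2)$. So by \eqref{psi},
$$J(\eps_{j+1})\le2^nJ(\eps_j)+C^nn^{n/2}4^{(j+1)(n-1)}.$$
Thus the numbers $J_j:=4^{-j(n-1)}J(\eps_j)$ satisfy $J_{j+1}\le2^{2-n}J_j+C^nn^{n/2}$, and
$$J_j\le C^nn^{n/2}\sum_{i=0}^j2^{(2-n)i}.$$
The last sum is at most $2$ for $n\ge3$ and equals $j+1$ for $n=2$. Finally, if $\eps_j\le\eps\le\eps_{j-1}$, then $J(\eps)\le J(\eps_j)$ and $4^j\le32/\eps$. The lemma follows.
\end{proof}

\subsection{Bounded Schoenberg operators}

\begin{proof}[Proof of Theorem \ref{A}]
By dilation we may assume $d_*(X)=\sqrt n$. Take a finitely supported unit vector $\xi$, define $\eta$ by \eqref{eta}, and let $U_k=\{u:\ nk\le|u|^2<n(k+1)\}$. Then
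\begin{equation}\label{off}
\Bigl|\sum_{x\ne x'}f(|x-x'|)\,\xi_x\overline{\xi_{x'}}\Bigr|\le\sum_{k\ge1}f_k\,\eta(U_k).
\end{equation}
If $u,u'\in U_k$ with $k<4^{j+1}$, and $\eps=4^{-j}$, then $\rho^2/4+\eps\sigma+\eps^2\le n^2+8n+1$. Lemma \ref{key} therefore gives
$$\sum_{k<4^{j+1}}\eta(U_k)^2\le C_nJ(4^{-j})\le C_n4^{j(n-1)}\ell(2^j).$$
Apply the Cauchy--Schwarz inequality to each block $4^j\le k<4^{j+1}$ in \eqref{off}. Since the matrix is symmetric, the bound for its quadratic form yields \eqref{bound}.
\end{proof}

\begin{remark}
Let $n\ge3$ and let $f\ge0$ be decreasing. The $j$-th term of \eqref{bound} is at most $C_n2^{nj}f(2^jd_*)$, so the right side is at most $C_nd_*^{-n}\int_0^\infty t^{n-1}f(t)\,dt$. If $X$ spans a subspace of dimension $d\ge3$, one may replace $n$ by $d$. This recovers parts (i) and (ii) of \cite[Theorem 1.4]{GMO} for $d\ge3$, up to constants.
\end{remark}

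\begin{example}\label{rows}
Let $n-\frac12<\beta\le n$. Put $f(r)=(1+r)^{-\beta}$ if $|r^2-k^2|\le1$ for some $k\in\Z$, and $f(r)=0$ otherwise. For fixed $d_*$, only $O(2^j)$ of the numbers $f_k$ in the $j$-th block are nonzero. So \eqref{bound} converges, and $S_X(f)$ is bounded for every separated $X$. However, $f$ has no decreasing majorant $h$ with $t^{n-1}h\in L^1$. If $X$ contains $0$ and about $k^{n-1}$ points of each sphere of integer radius $k$, then the row of $S_X(f)$ indexed by $0$ is not summable.
\end{example}

\section{Strong positive definiteness and harmonic analysis}

\subsection{Exponentials on unions of thin annuli}

We keep $Y$ and $\xi$ as in \eqref{eta}, and put
$$P(u):=\sum_{x\in Y}\xi_xe^{-2\pi i(x,u)},\qquad H(z):=\int_{\R^n}e^{i\pi z|u|^2}\bigl(|P(u)|^2-1\bigr)\,du.$$

\begin{lemma}\label{mean}
Let $0<T\le1$ and $0<y_0\le T^2/n$. There is $y\in[y_0,2y_0]$ such that
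$$\int_{-T}^T|H(\tau+iy)|^2\,d\tau\le C^nT^{n-1}y_0^{1-n}\,\ell(1/y_0).$$
\end{lemma}

\begin{proof}
Let $\omega=\sum_{x\ne x'}\xi_x\overline{\xi_{x'}}\,\delta_{x-x'}$. Then $H=\Theta_{\omega^*}$ and $|\omega|\le\eta$. Put $\eps=ny_0/T$ and $\eps'=\eps/T\le1$. On the support of $\omega\otimes\omega$ we have $\sigma\ge1$, so
$$\rho^2/T^2+2\eps'\sigma+\eps^2\ge\rho^2/4+\eps'\sigma+\eps'^2.$$
Hence $Q_\omega(1/T,\eps)\le J(\eps')$. By Lemmas \ref{dual} and \ref{key},
\begin{align*}
E_{\omega^*}(T,\eps)&\le\sqrt2\,T^{-n/2}\eps^{n/2-1}J(\eps')\\
&\le C^nn^{n/2}T^{n/2-1}\eps^{-n/2}\ell(1/\eps')\le C^nT^{n-1}y_0^{-n/2}\ell(1/y_0).
\end{align*}
Consider the rectangle $|\tau|\le T$, $y_0\le y\le2y_0$. There $y\le T$, so the exponential weight in $E_{\omega^*}(T,\eps)$ is at least $e^{-3\pi n/2}$. Also $y^{n/2-2}\ge y_0^{n/2-2}/2$. Restricting the integral to this rectangle and choosing the best $y$ proves the lemma.
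\end{proof}

The next statement is an inequality of Ingham's type.

\begin{proposition}\label{ingham}
There are an absolute constant $C_0\ge4$ and a number $R_n$ with the following property. Let $R\ge R_n$ and $0<L\le R/n$. Let $I_1,\dots,I_K\subset[R^2,2R^2]$ be pairwise disjoint closed intervals of length $L$, where
\begin{equation}\label{KL}
KL^n\ge C_0^nR^2\ell(R).
\end{equation}
Put $\Omega=\{u\in\R^n:\ |u|^2\in\bigcup_jI_j\}$. Then
$$\int_\Omega|P(u)|^2\,du\ge c(n,R,L)>0$$
for all $Y$ and $\xi$ as above.
\end{proposition}

\begin{proof}
Since $KL\le R^2$, condition \eqref{KL} gives $L\ge4$. So $T:=4/L$ and $y_0:=n/R^2$ satisfy the assumptions of Lemma \ref{mean}. Take $y$ from that lemma. Let $\la_j$ be the midpoint of $I_j$, and set
$$w(\la):=\sum_{j=1}^Km\Bigl(\frac{2(\la-\la_j)}L\Bigr).$$
The points $\la_j$ are $L$-separated, so $|w|\le C$. Also $\int|w|\le CKL$, and $w\le0$ outside $\bigcup_jI_j$. Therefore
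\begin{equation}\label{split}
C\int_\Omega|P|^2\,du\ge\int_{\R^n}w(|u|^2)\,e^{-\pi y|u|^2}|P(u)|^2\,du=M+\mathcal E,
\end{equation}
where $M$ and $\mathcal E$ are obtained by replacing $|P|^2$ with $1$ and with $|P|^2-1$, respectively.

Let $h(s)=\pi^{n/2}s^{n/2-1}e^{-\pi s}/\Gamma(n/2)$ for $s>0$, and $h(s)=0$ for $s\le0$. In polar coordinates,
$$M=y^{1-n/2}\,\frac L2\sum_{j=1}^K\int_\R m(s)\,h\Bigl(y\la_j+\frac{yL}2s\Bigr)\,ds .$$
Here $y\la_j\in[n,4n]$ and $yL/2\le1/R$. The function $h$ is bounded, and it is continuous on $(0,\infty)$. On $[n,4n]$ it is at least $e^{-4\pi n}$, because $\Gamma(n/2)\le n^{n/2-1}$. Since $m\in L^1$ and $\int m=1$, each of the $K$ integrals is at least $e^{-4\pi n}/2$ when $R\ge R_n$. Thus
\begin{equation}\label{M}
M\ge C^{-n}KL\,y_0^{1-n/2}.
\end{equation}

Next, $w(\la)=\int_{-T}^T\psi(\tau)e^{i\pi\tau\la}\,d\tau$ for a function $\psi$ with $2\int|\psi|^2=\int|w|^2\le CKL$. Hence $\mathcal E=\int_{-T}^T\psi(\tau)H(\tau+iy)\,d\tau$. Using $\ell(1/y_0)\le2\ell(R)$, Lemma \ref{mean} gives
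$$|\mathcal E|^2\le C^n\,KL\cdot L^{1-n}y_0^{1-n}\ell(R).$$
Together with \eqref{M}, this yields
$$\frac{|\mathcal E|^2}{M^2}\le\frac{C^n\ell(R)}{KL^ny_0}\le\frac{C^nR^2\ell(R)}{KL^n}\le\frac14,$$
provided the absolute constant $C_0$ is large enough. The claim now follows from \eqref{split} and \eqref{M}.
\end{proof}

\subsection{Strongly $X$-positive definite functions}

For $f\in\Phi_n$, let $K_f(R,L)$ be the largest number of pairwise disjoint closed intervals of length $L$ in $[R^2,2R^2]\setminus\{t^2:\ t\in Z(f)\}$. Put $C_1:=8\pi^2C_0^2$.

\begin{theorem}\label{gaps}
Let $f\in\Phi_n$ and $\delta>0$. Suppose that
\begin{equation}\label{gapcond}
\frac{L\,K_f(R,L)}{R^2}\ge\Bigl(\frac{C_1n}{L\delta^2}\Bigr)^{n-1}\ell(R)
\end{equation}
along a sequence of pairs $(R,L)$ with $R\to\infty$ and $L/R\to0$. Then \eqref{strong} holds for all $X$ with $d_*(X)\ge\delta$, with $c$ depending only on $f$, $n$ and $\delta$.
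\end{theorem}

\begin{proof}
Put $\alpha=\delta^2/(4\pi^2n)$. Fix a pair $(R,L)$ far enough along the sequence that $R'=\sqrt\alpha R$ and $L'=\alpha L$ satisfy
$$R'\ge R_n,\qquad L'\le R'/n,\qquad \ell(R')\le2\ell(R).$$
Let $I_1,\dots,I_K$ be intervals realizing $K=K_f(R,L)$. Since $2C_0^n\le(2C_0^2)^{n-1}$, condition \eqref{gapcond} implies $KL'^n\ge C_0^nR'^2\ell(R')$.

The set $\{t\ge0:\ t^2\in\bigcup_jI_j\}$ is compact and consists of regular points. So $\nu$ dominates a positive multiple of the Lebesgue measure on it. By \eqref{sch}, there is $c'>0$, independent of $X$ and $\xi$, such that
$$\sum_{x,x'}f(|x-x'|)\,\xi_x\overline{\xi_{x'}}\ge c'\int_{|v|^2\in\bigcup I_j}\Bigl|\sum_x\xi_xe^{i(v,x)}\Bigr|^2dv .$$
Substitute $v=-u/\sqrt\alpha$. The sum becomes a polynomial $P(u)$ with frequencies in $(\sqrt n/\delta)X$, a set of separation at least $\sqrt n$. It remains to apply Proposition \ref{ingham} to $R'$, $L'$ and the intervals $\alpha I_j$.
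\end{proof}

\begin{proof}[Proof of Theorem \ref{B}(i), (ii)]
Put $C_*=64C_1$ and $\delta=d_*(X)$, and let $L=4C_1n\,\ell(R)/\delta^2$. Since $\delta^2>C_*nD(f)$, there are arbitrarily large $R$ with
$$N_f(\sqrt2R)\le\frac{2R^2\delta^2}{C_*n\,\ell(R)}=\frac{R^2}{8L}.$$
The interval $[R^2,2R^2]$ contains at least $R^2/(2L)-1$ disjoint closed intervals of length $L$. At most $N_f(\sqrt2R)$ of them contain a point $t^2$ with $t\in Z(f)$. So the left side of \eqref{gapcond} is at least $1/4$ for large $R$. The right side equals $(4\ell(R))^{1-n}\ell(R)\le1/4$. Theorem \ref{gaps} now gives (i).

The ``if'' part of (ii) is a special case of (i). Conversely, \eqref{strong} with two coefficients $1,-1$ gives $f(0)-f(|x-x'|)\ge c$ for all $x\ne x'$ in $X$. By continuity of $f$, the set $X$ is separated.
\end{proof}

\subsection{Rapidly decreasing symbols and Riesz sequences}

Write $\varphi(r)=r^2\ell(r)$.

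\begin{lemma}\label{jensen}
Let $g\ne0$ be radial with $\int|g(x)|e^{a\varphi(|x|)/2}\,dx<\infty$. Then
$$\int g(x)e^{-i(v,x)}\,dx=G(|v|),$$
where $G\not\equiv0$ is entire. For large $R$, it has at most $8R^2/(a\,\ell(R))-1$ zeros in $[0,R]$.
\end{lemma}

\begin{proof}
Put $G(z)=\int g(x)e^{-izx_1}\,dx$. If $r>|z|^{1/2}$, then $\ell(r)\ge\ell(|z|)/2$. Hence for all $r\ge0$,
$$r|z|-\frac{a\varphi(r)}2\le|z|^{3/2}+\frac{|z|^2}{a\,\ell(|z|)}.$$
So $G$ is entire, and $\log|G(z)|$ is bounded by the right side plus a constant. By injectivity of the Fourier transform, $G\not\equiv0$. Jensen's formula on the circle $|z|=eR$ bounds the number of zeros in $|z|\le R$ by $(e^2+o(1))R^2/(a\,\ell(R))$, and $e^2<8$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}(i)]
Apply Lemma \ref{jensen} to $g=f(|\cdot|)$. By Fourier inversion, $\nu$ has a continuous density proportional to $t^{n-1}G(t)$. Hence $D(f)\le8/a$, and Theorem \ref{B}(i) bounds $S_X(f)$ from below. It is bounded above by Theorem \ref{A}.
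\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
By the Cauchy--Schwarz inequality, $g$ satisfies the assumption of Lemma \ref{jensen}. The Gram matrix of the translates is $S_X(F)$, where
$$F(|x|)=\int g(u+x)\overline{g(u)}\,du=(2\pi)^{-n}\int|G(|v|)|^2e^{i(v,x)}\,dv .$$
Thus $F\in\Phi_n$ and $D(F)\le8/a$. One of $|u|$, $|u+x|$ is at least $|x|/2$, so $F(r)=O(e^{-ar^2/4})$. By Theorems \ref{A} and \ref{B}(i), the Gram matrix is bounded and bounded below, which is the Riesz sequence property. Separation is necessary because translation is continuous in $L^2$.
\end{proof}

\subsection{Sharpness}\label{sharp}

A lattice $\Lambda\subset\R^n$ is \emph{self-dual} if it equals its dual lattice. In that case it has covolume $1$, and $|x|^2\in\Z$ for all $x\in\Lambda$.

\begin{lemma}\label{poisson}
Let $W\ge0$ be a radial Schwartz function vanishing on $2\pi\Lambda$, where $\Lambda$ is self-dual. Then $f(|x|)=\int W(v)e^{i(v,x)}\,dv$ is not strongly $\Lambda$-positive definite.
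\end{lemma}

\begin{proof}
Let $\xi$ be the normalized indicator of $\{x\in\Lambda:\ |x|\le r\}$. As $r\to\infty$, the left side of \eqref{strong} tends to $\sum_{x\in\Lambda}f(|x|)$ by dominated convergence. By Poisson summation, this sum equals $(2\pi)^n\sum_{x\in\Lambda}W(2\pi x)=0$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{B}(iii) and \ref{C}(ii)]
Take
$$W(v)=\sin^2\Bigl(\frac{|v|^2}{4\pi}\Bigr)e^{-|v|^2/2\pi}=\frac12\Bigl(e^{-|v|^2/2\pi}-\operatorname{Re}e^{-(1+i)|v|^2/2\pi}\Bigr).$$
A Gaussian integration gives $\int W(v)e^{i(v,x)}\,dv=\frac12(2\pi^2)^{n/2}f^\circ(|x|)$, with $f^\circ$ from \eqref{f0}. So $f^\circ\in\Phi_n$, its measure $\nu$ is equivalent to the Lebesgue measure, and
$$Z(f^\circ)=\{2\pi\sqrt k:\ k=0,1,2,\dots\}.$$
By Lemma \ref{poisson}, $f^\circ$ fails \eqref{strong} on every self-dual lattice, in particular on $\Z^n$.

The Conway--Thompson theorem \cite[Chapter II, Theorem 9.5]{MH} states that for each $n$ there is a self-dual lattice $\Lambda\subset\R^n$ for which $d_*(\Lambda)^2$ is at least the integer closest to $(5/(3\kappa_n))^{2/n}$. Here $\kappa_n$ is the volume of the unit ball. Since $\kappa_n^{-2/n}\sim n/(2\pi e)$ and $d_*(\Lambda)\ge1$, we have $d_*(\Lambda)^2\ge cn$ with an absolute $c>0$.

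Let $n\ge3$ and $s>0$. The function $f=f^\circ(\cdot/s)$ has $D(f)=s^2/(4\pi^2)$, and it is $O(e^{-ar^2})$ with $a=\pi/(4s^2)$. It fails \eqref{strong} on $X=s\Lambda$, where $d_*(X)^2\ge cns^2$. This proves both statements for $n\ge3$.

For $n=2$, let $B$ be the set of positive integers which are not sums of two squares. Let $\chi\ge0$ be smooth, supported in $[-1,1]$, with $\chi(0)>0$. Apply Lemma \ref{poisson} to $\Lambda=\Z^2$ and
$$W(v)=e^{-|v|^2}\Bigl(\sin^2\frac{|v|^2}{4\pi}+\sum_{k\in B}\chi\bigl(|v|^2-4\pi^2k\bigr)\Bigr).$$
Now $Z(f)$ consists of the numbers $2\pi\sqrt k$, where $k$ is a sum of two squares. By Landau's theorem \cite{Lan} there are $O(N/\sqrt{\log N})$ such $k\le N$, so $N_f(R)=O(R^2/\sqrt{\log R})$.
\end{proof}

\begin{remark}
The function $f^\circ$ contradicts \cite[Theorem 1.6]{GMO}. The gap in its proof is the ``only if'' part of \cite[Proposition 4.3]{GMO}, where the set of radii produced depends on the vector $\xi$.

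Now let $g(x)=\int\sin(|v|^2/4\pi)\,e^{-|v|^2/4\pi}e^{i(v,x)}\,dv$. This function is real and radial, it has Gaussian decay, and $\widehat g\ne0$ almost everywhere. The Gram matrix of its translates is a multiple of $S_X(f^\circ)$. So Proposition 1.8 and Theorem 1.9 of \cite{GMO} also fail as stated, and for $n\ge3$ the condition on $a\,d_*^2$ in Theorem \ref{D} is sharp up to an absolute constant. The conclusions of \cite{GMO} for nonconstant functions in $\Phi_\infty$ are not affected.
\end{remark}

\end{document}
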